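\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The large sieve for Frobenius, Betti numbers and generic zeta functions of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponent in Kowalski's large sieve inequality for
Frobenius, for compatible systems over a base of any dimension. For the family
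of all hyperelliptic curves of genus $g$, we show that in the range relevant to
sieving the exponent drops from quadratic to linear in $g$. In every family of
curves with large monodromy, the numerator of the zeta function is irreducible,
with Galois group of index at most $4$ in the largest possible one, outside a
proportion $q^{-c/g}$ of the parameters, in place of $q^{-c/g^2}$. For the
family of all hyperelliptic curves, the same holds with index $1$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a family of curves $C_u$ of genus $g$ with large monodromy,
parameterized by a variety $U/\Ff_q$ of dimension $d$. Chavdarov~\cite{Ch}
showed that for almost all $u$ the numerator $P_u$ of the zeta function of
$C_u$ has as Galois group the whole group $W=\{\pm1\}^g\rtimes\Sym_g$.
Kowalski~\cite{K} obtained a power saving. His main theorem is a large sieve
inequality for Frobenius classes modulo the primes $\ell\leq L$, with a
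constant of the form $\kappa q^d+Cq^{d-1/2}L^A$, valid if $d=1$ or if the
monodromy groups have order prime to the characteristic. It shows that the
proportion of exceptional $u$ is $O(q^{-\gamma}\log q)$, where
$\gamma=1/(4g^2+3g+5)$ if $d=1$. In~\cite[Ch.~8]{Kbook} this became
$\gamma=1/(4g^2+2g+4)$. An argument of Sawin, given by
Perret-Gentil~\cite[Th.~5.14]{PG}, extends the sieve to further bases of higher
dimension, and the same $\gamma$ appears in~\cite{BDKL} for the family of all
hyperelliptic curves. We know of no better exponent for general $g$, even for
irreducibility alone.

We improve both the inequality and its application. For every compatible
system one can take $\kappa=1$ and replace $L^A$ by the sum of the orders of
the geometric monodromy groups, and this is sharp (Theorem~\ref{th-main} and
Proposition~\ref{pr-sharp}). For symplectic groups the optimal exponent is thus
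$A=2g^2+g+1$. For the family of all hyperelliptic curves, however, the
inequality holds with $A=6g-2$ in the range needed for sieving
(Theorem~\ref{th-hyp}), and that range is optimal up to the constant factor in
its exponent. For zeta functions we obtain the following values of $\gamma$
(Theorems~\ref{th-gen}, \ref{th-one} and~\ref{th-ens}):
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
 & P_u\text{ irreducible} & \text{group contains }[W,W] & \text{group equals }W\\ \hline
\text{any family} & 1/(8g-2) & 1/(48g) & 1/(4g^2+2)\\
\text{all hyperelliptic curves} & 1/12 & 1/72 & 1/(12g-4)
\end{array}
$$
The subgroup $[W,W]$ has index at most $4$. All entries except $1/(12g-4)$ use
the uniform zero-free half-plane for Dedekind zeta functions established in
the recent preprints~\cite{CT,Liu}, which build on~\cite{OAI}. This is quoted
as Theorem~\ref{th-qrh}. The large sieve inequalities do not depend on it.

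One would like an exponent independent of $g$ in the last column. We do not
prove this. For an arbitrary family, our exponent in that column is still of
order $g^{-2}$, the loss coming entirely from the subgroups of index $2$ in $W$.

\medskip
Two methods are involved. The first replaces sieving by a count of the isotropic
flags fixed by Frobenius modulo $\ell$. This involves only representations of
dimension $\ell^{O(g)}$ when the flags are short. Detecting irreducibility and
multiple transitivity through the average number of roots modulo primes is the
method of Breuillard and Varj\'u~\cite{BV} (see also~\cite{Eb,BGS}), and the
value of test functions built from small representations is stressed by
Bella\"\i che~\cite{Be}.

The second is a bound for the Betti numbers of braid groups which is uniform in
the level. It uses the Koszul complex of Ellenberg, Venkatesh and
Westerland~\cite{EVW}, whose results were applied to Frobenius eigenvalues
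in~\cite{ELS}. From Miller, Patzt, Petersen and Randal-Williams~\cite{MPPR} we
take the idea of controlling the homology of a group through complexes attached
to a quotient of it. We prove the required exactness by a spectral gap, in the
spirit of Garland~\cite{Ga}. Other vanishing theorems for braid groups are
in~\cite{ES,Ma}.

\medskip
Sections~\ref{sec-prelim} and~\ref{sec-main} set up and state the bilinear form
estimates. Section~\ref{sec-betti} bounds the Betti numbers, and
Section~\ref{sec-bil} deduces the estimates. The last three sections concern
zeta functions.

\medskip
\textbf{Notation.} The characteristic of $\Ff_q$ is $p$, and $\ell$ is a prime.
We write $\overline U$ for the base change of $U$ to $\overline{\Ff}_q$, and
$V^G$ for the invariants of a group $G$ in $V$. Representations of finite groups
are complex and unitary. They give lisse sheaves after a choice of isomorphism
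between $\mathbf C$ and some $\overline{\Qq}_{\ell}$.

\section{Preliminaries}\label{sec-prelim}

Let $U/\Ff_q$ be smooth, affine and geometrically connected, of dimension
$d\geq1$. Let $\Lambda$ be a set of primes different from $p$; sums over $\ell$
are restricted to $\Lambda$ unless we say otherwise. We are given a
\emph{compatible system}: a number field $E$ and, for each $\ell\in\Lambda$, a
place $\lambda\mid\ell$ and a lisse sheaf $\Fc_\ell$ of free
$\mathcal O_{E,\lambda}$-modules on $U$, whose Frobenius characteristic
polynomials lie in $E[T]$ and do not depend on $\ell$. Let $\rho_\ell$ be the
reduction of $\Fc_\ell$ modulo $\lambda$, and let $G_\ell\supset G^g_\ell$ be
the images under $\rho_\ell$ of $\pi_1(U)$ and $\pi_1(\overline U)$. As
in~\cite{K}, we assume that the system is \emph{linearly disjoint}, that is,
$\pi_1(\overline U)$ maps onto $G^g_\ell\times G^g_{\ell'}$ for $\ell\neq\ell'$.
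This is automatic if $G^g_\ell=Sp(2g,\Ff_\ell)$ and $\ell\geq5$ for all
$\ell\in\Lambda$ \cite[Cor.~2.6]{K}.

The classes $\rho_\ell(\Fr_u)$, for $u\in U(\Ff_q)$, lie in one coset $Y_\ell$
of $G_\ell^g$, which generates the cyclic group $G_\ell/G^g_\ell$. A \emph{class
function} on $Y_\ell$ is a function $F$ invariant under conjugation by $G_\ell$.
We write $F(u)$ for $F(\rho_\ell(\Fr_u))$, and $\|F\|^2$ for the mean of $|F|^2$
on $Y_\ell$.

\begin{lemma}\label{lm-basis}
There is a set $\Pi_\ell\ni1$ of irreducible representations of $G_\ell$ whose
characters $\chi_\pi$ form an orthonormal basis of the class functions on
$Y_\ell$, and whose restrictions to $G^g_\ell$ are irreducible and pairwise
non-isomorphic. Every irreducible representation of $G_\ell$ either has character
zero on $Y_\ell$, or is the twist of an element of $\Pi_\ell$ by a character of
$G_\ell/G_\ell^g$.
\end{lemma}

\begin{proof}
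Let $\psi$ run over the characters of $G_\ell/G^g_\ell$. By orthogonality, the
mean of $\chi_\pi\overline{\chi_{\pi'}}$ on a coset $Y$ of $G^g_\ell$ is the sum
of $\overline{\psi(Y)}$ over those $\psi$ with $\pi\otimes\psi\simeq\pi'$. If
$\pi\otimes\psi\simeq\pi$ for some $\psi\neq1$, then $\chi_\pi$ vanishes on
$Y_\ell$, since $\psi(Y_\ell)\ne1$. Choose one representation in each of the
remaining twist classes, and apply the formula to $Y=Y_\ell$ and $Y=G^g_\ell$.
\end{proof}

Let $\Delta(L)$ be the least constant such that
\begin{equation}\label{eq-delta}
\sum_{u\in U(\Ff_q)}\Bigl|\sum_{\ell\leq L}F_\ell(u)\Bigr|^2\leq
\Delta(L)\sum_{\ell\leq L}\|F_\ell\|^2
\end{equation}
for all class functions $F_\ell$ of mean zero on $Y_\ell$. By duality, it is
also the least constant in
$$
\sum_{\ell\leq L}\sum_{1\neq\pi\in\Pi_\ell}
\Bigl|\sum_{u\in U(\Ff_q)}\alpha(u)\chi_\pi(u)\Bigr|^2
\leq\Delta(L)\sum_{u\in U(\Ff_q)}|\alpha(u)|^2 .
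$$
By the lemma, this is the inequality of~\cite[Th.~3.1]{K}. If
$\Omega(\ell)\subset Y_\ell$ are conjugacy-invariant, applying~\eqref{eq-delta}
to their centered characteristic functions gives
\begin{equation}\label{eq-sieve}
|\{u\mid \rho_\ell(\Fr_u)\notin\Omega(\ell)\text{ for all }\ell\leq L\}|\leq
\Delta(L)\Bigl(\sum_{\ell\leq L}\frac{|\Omega(\ell)|}{|Y_\ell|}\Bigr)^{-1}.
\end{equation}

Let $\tau$ be a representation of $G_\ell$, or of $G_\ell\times G_{\ell'}$ with
$\ell\ne\ell'$. Let $\mu(\tau)$ be the mean of its character on $Y_\ell$, or on
$Y_\ell\times Y_{\ell'}$, and put $h_i(\tau)=\dim H^{2d-i}_c(\overline U,\tau)$.
By linear disjointness, the trace of Frobenius on $H^{2d}_c$ is $q^d\mu(\tau)$.
The trace formula and Deligne's theorem~\cite{De2} therefore give
\begin{equation}\label{eq-trace}
\Bigl|\sum_{u\in U(\Ff_q)}\Tr\tau(\Fr_u)-q^d\mu(\tau)\Bigr|\leq
\sum_{i\geq1}q^{d-i/2}h_i(\tau).
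\end{equation}

\section{Bilinear form estimates}\label{sec-main}

\begin{theorem}\label{th-main}
For every linearly disjoint compatible system there is a constant $C$, unchanged
under extension of $\Ff_q$, such that for all $L\geq1$
$$
\Delta(L)\leq q^d+Cq^{d-1/2}\sum_{\ell\leq L}|G^g_\ell| .
$$
If $d=1$ and the sheaves are tame, one can take $C=1-\chi_c(\overline U)$.
\end{theorem}

Let now $q$ be odd, $g\geq1$ and $n=2g+1$. Let $\Hc_n$ be the space of monic
squarefree polynomials $f$ of degree $n$, with the system given by the first
cohomology of the curves $y^2=f(x)$. For this family $\Lambda$ is always the set
of primes $\ell\geq5$ other than $p$. We recall in Section~\ref{sec-betti} that
$G^g_\ell=Sp(2g,\Ff_\ell)$.

\begin{theorem}\label{th-hyp}
For $U=\Hc_n$ and $L\geq1$ with $8L^{6g-3}\leq q^{1/2}$, we have
$$
\Delta(L)\leq q^n+8q^{n-1/2}L^{6g-2}.
$$
\end{theorem}

The next statement shows how far these results can be improved.

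\begin{proposition}\label{pr-sharp}
Let $p$ be odd, $q=p^2$, and $\Lambda=\{\ell\geq5,\ \ell\neq p\}$.

\emph{(1)} For the Legendre family $y^2=x(x-1)(x-u)$ and all $L$,
$$
\frac{p-1}{2}\sum_{\ell\leq L}(|G^g_\ell|-1)\leq\Delta(L)\leq
p^2+2p\sum_{\ell\leq L}|G^g_\ell| .
$$

\emph{(2)} Let $p\equiv-1\pmod n$. For $\Hc_n$, and for the one-parameter family
$y^2=(x-u)(x^n-1)/(x-1)$, we have
$\Delta(L)\geq\sum_{\ell\leq L}(|Sp(2g,\Ff_\ell)|-1)$ for all $L$.
\end{proposition}

By (1), the second term in Theorem~\ref{th-main} has the right order of
magnitude in both $q$ and $L$. In particular, the analogue of the classical large
sieve constant, namely the number of points plus the number of characters, is not
admissible. By (2), no exponent $A<2g^2+g+1$ is valid for all $L$ in the
symplectic case. Finally, Theorem~\ref{th-hyp} gives $\Delta(L)\ll q^n$ for
$L\leq\frac12q^{1/(12g-4)}$, while by (2) this bound fails at $L=q^{1/g}$ for
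large $p$.

\section{Estimates for Betti numbers}\label{sec-betti}

The first estimate is not essentially new. A reduction to the tame case is due
to Sawin \cite[Th.~5.14]{PG}, and the induction is that of Katz~\cite{Ka2}. We
give a proof that applies to every base.

\begin{proposition}\label{pr-betti}
There is a constant $C$, as in Theorem~\ref{th-main}, such that
$\sum_{i\geq1}h_i(\tau)\leq C\dim\tau$ for all $\tau$ as in~\eqref{eq-trace}.
\end{proposition}

\begin{proof}
For tame sheaves on a curve, the Euler characteristic formula gives
$h_1(\tau)=h_0(\tau)-\chi_c(\overline U)\dim\tau$, whence the stated value of $C$.

In general, fix $\ell_0\in\Lambda$ and a finite \'etale cover of $U$ trivializing
$\Fc_{\ell_0}/\ell_0^2$. By de Jong~\cite[Th.~4.1]{dJ}, after a finite extension
of $\Ff_q$ this cover has an alteration $U'$ which is the complement of a strict
normal crossings divisor $D$ in a smooth projective variety. Since $U$ and $U'$
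are smooth, the trace map shows that $H^*_c(\overline U,\tau)$ injects into
$H^*_c(\overline{U'},\tau)$.

Take a smooth curve mapping to $U'$. The eigenvalues of inertia on
$\Fc_{\ell_0}$ at its points at infinity are roots of unity, by Grothendieck's
theorem. They are congruent to $1$ modulo $\ell_0^2$, so they equal $1$. The
semisimplified local monodromy of a compatible system on a curve is independent
of $\ell$ \cite[Th.~9.8]{De1}. So every $\Fc_\ell$ has unipotent, hence tame,
local monodromy on the curve. Thus $\tau$ is tame on all curves, and therefore
tame along $D$ \cite[Th.~4.4]{KeS}.

It remains to show that, on such a complement $U'$ over an algebraically closed
field, the sum $\sigma(U',\tau)$ of the Betti numbers is $O(\dim\tau)$ for tame
$\tau$. By Poincar\'e duality it does not matter whether we use compact supports.
We argue by induction on $d$, the case $d=0$ being clear. Removing a hyperplane
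section transverse to the strata of $D$, and using excision and induction, we
may assume that $U'$ is affine. Let $U''$ be its section by the geometric generic
hyperplane. It is a variety of the same kind, independent of $\tau$. The group
$H^i(U',\tau)$ vanishes for $i>d$, and injects into $H^i(U'',\tau)$ for $i<d$ by
the weak Lefschetz theorem \cite[Cor.~3.4.1]{Ka1}. By tameness,
$\chi(U',\tau)=\chi(U')\dim\tau$ \cite{Il}. Hence
$\sigma(U',\tau)\leq2\sigma(U'',\tau)+|\chi(U')|\dim\tau$.
\end{proof}

We turn to $\Hc_n$. Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators
of the braid group $B_n$. Let $B_j=\langle\sigma_1,\dots,\sigma_{j-1}\rangle$,
which is trivial for $j\leq1$. The complex points of $\Hc_n$ form a $K(B_n,1)$.
The monodromy modulo $\ell$ acts on a symplectic space $M=\Ff_\ell^{2g}$, with a
basis $\delta_1,\dots,\delta_{2g}$ such that
$\langle\delta_i,\delta_{i+1}\rangle=1$ and $\langle\delta_i,\delta_j\rangle=0$
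for $|i-j|>1$, by
$$
\sigma_i(x)=x+\langle\delta_i,x\rangle\delta_i .
$$
For odd $\ell$ its image is $Sp(M)$, by A'Campo~\cite{AC}.

The cover of $\Hc_n$ trivializing these sheaves modulo an odd integer $m$ is
\'etale over $\Zz[1/2m]$, and the ordered configuration space has a relative
normal crossings compactification. So the cohomology of the cover is the same,
equivariantly, in characteristic $0$ and in characteristic $p\nmid 2m$
\cite[Prop.~7.7]{EVW}. It follows that $G^g_\ell=Sp(M)$ and, by Poincar\'e
duality, that
\begin{equation}\label{eq-comp}
h_i(\tau)=\dim H_i(B_n,\tau).
\end{equation}

\begin{proposition}\label{pr-hypbetti}
For $U=\Hc_n$, all $\tau$ as in~\eqref{eq-trace} and all $i\geq0$, we have
$$
h_i(\tau)\leq4^i\dim\tau^{B_{n-3i}} .
$$
\end{proposition}

This follows from~\eqref{eq-comp} and Lemmas~\ref{lm-gap} and~\ref{lm-hom} below.
Let $Q_{j,\ell}$, or simply $Q_j$, be the image of $B_j$ in $Sp(M)$. Since
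$\sigma_i$ has order $\ell$ modulo $\ell$, a suitable power of $\sigma_i$ acts as
$\sigma_i$ modulo $\ell$ and trivially modulo $\ell'$. So the image of $B_j$
modulo $\ell\ell'$ is $Q_{j,\ell}\times Q_{j,\ell'}$. Let $M_b$ be the span of
$\delta_1,\dots,\delta_b$. It is non-degenerate for even $b$. For odd $b$ its
radical is spanned by $\delta=\delta_1+\delta_3+\dots+\delta_b$.

\begin{lemma}\label{lm-image}
For $0\leq b\leq2g$, the group $Q_{b+1}$ is the pointwise stabilizer of
$M_b^\perp$ in $Sp(M)$. In particular, for $i\geq1$, $Q_{n-3i}$ is the pointwise
stabilizer of a subspace of dimension $\min(3i,2g)$, and its index is at most
$\ell^{(6g-3)i}$.
\end{lemma}

\begin{proof}
For even $b$ the stabilizer is $Sp(M_b)$, and we apply A'Campo's theorem. For
$b=1$ it is the group of transvections along $\delta_1$. For odd $b\geq3$ it is
the stabilizer of $\delta$ in $Sp(M_{b+1})$. This is $Sp(M_{b-1})\ltimes N$, where
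$N$ is a Heisenberg group with center $N_0$ and $N/N_0\simeq M_{b-1}$. The
subgroup $Q_{b+1}$ contains $Sp(M_{b-1})$ and does not preserve $M_{b-1}$, so
$Q_{b+1}\cap N\not\subset N_0$. By irreducibility, $Q_{b+1}\cap N$ maps onto
$N/N_0$. Taking commutators, it equals $N$.

The index of the pointwise stabilizer of a subspace of dimension $t$ is at most
the number of independent $t$-tuples with a given Gram matrix, which is at most
$\ell^{2g}\ell^{2g-1}\cdots\ell^{2g-t+1}$. Grouping the factors in threes gives
the last assertion.
\end{proof}

In a unitary representation of $B_n$, let $e_j$ be the orthogonal projection
onto the invariants of $B_j$.

\begin{lemma}\label{lm-gap}
In every representation $\tau$ as in Proposition~\ref{pr-hypbetti}, we have
\begin{equation}\label{eq-gap}
\|e_b\sigma_be_b-e_{b+1}\|<1/b\qquad\text{for }2\leq b<n .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat the regular representation of the image of $B_{b+1}$. There
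$e_b\sigma_be_b$ is the identity on the constants, and we must bound it on their
orthogonal complement. For two primes it is the tensor product of the operators
for each prime, so we may consider a single $\ell\geq5$. The image of $e_b$ is
then the space of functions on $\Omega=Q_{b+1}/Q_b$. Up to transposition,
$e_b\sigma_be_b$ is the normalized adjacency operator of the directed graph
whose edges form the orbit of $(Q_b,\sigma_bQ_b)$.

Choose $z\in M_{b-1}^\perp$ with $\langle\delta_b,z\rangle=1$, taking $z\in M_b$
if $b$ is even. Then $M_{b-1}^\perp=M_b^\perp+\Ff_\ell z$, so $\Omega$ is the
orbit of $z$, and $\sigma_bz=z+\delta_b$. By Lemma~\ref{lm-image} and Witt's
theorem,
$$
\Omega=M_b\setminus\{0\}\quad(b\text{ even}),\qquad
\Omega=z+M_b\quad(b\text{ odd}),
$$
and the edges are the pairs $(v,w)$ with $\langle w,v\rangle=1$ which are
independent modulo $M_b^\perp$. Independence is automatic for even $b$. For odd
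$b$ it excludes exactly $w=v+\delta$.

Let $R$ be the matrix of the relation $\langle w,v\rangle=1$ on $\Omega$. Write
$v\sim v'$ if $v'\in\Ff_\ell^\times v$ ($b$ even), or if
$v'\in v+\Ff_\ell\delta$ ($b$ odd). For given $v$ there are $\ell^{b-1}$ solutions
$w$. Two distinct points $v$, $v'$ have no common solution if $v\sim v'$, and
$\ell^{b-2}$ otherwise. Hence
$$
RR^t=\ell^{b-1}I+\ell^{b-2}(J-J'),
$$
where $J$ is the all-ones matrix and $J'$, the matrix of $\sim$, is positive
semi-definite. So $R$ has norm at most $\ell^{(b-1)/2}$ on functions of mean
zero. For even $b$ the norm in~\eqref{eq-gap} is therefore at most
$\ell^{-(b-1)/2}$. For odd $b$ we subtract a permutation matrix from $R$, and the
norm is at most
$$
\frac{\ell^{(b-1)/2}+1}{\ell^{b-1}-1}=\frac1{\ell^{(b-1)/2}-1}.
$$
In both cases it is less than $1/b$, because $\ell\geq5$.
\end{proof}

\begin{lemma}\label{lm-hom}
Let $V$ be a finite-dimensional unitary representation of $B_n$
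satisfying~\eqref{eq-gap}. Then
$\dim H_i(B_j,V)\leq4^i\dim V^{B_{j-3i}}$ for all $i\geq0$ and $j\leq n$.
\end{lemma}

\begin{proof}
\emph{Step 1: the standard complex.} For $0\leq a\leq b\leq c\leq n$, put
$S(a,b,c)=\sum_w\operatorname{sgn}(w)\tilde w$. Here $w$ runs over the
representatives of minimal length of the cosets
$(\Sym_{(a,b]}\times\Sym_{(b,c]})w$ in $\Sym_{(a,c]}$, and $\tilde w$ is the
positive braid given by a reduced word for $w$. This element involves only
$\sigma_{a+1},\dots,\sigma_{c-1}$, and equals $1$ if $b=a$ or $b=c$. Since lengths
add in towers of minimal representatives,
\begin{equation}\label{eq-coass}
S(a,b,c)S(a,c,c')=S(b,c,c')S(a,b,c')\qquad(a\leq b\leq c\leq c').
\end{equation}
Moreover $S(b,b+1,k)=1-\sigma_{b+1}+\sigma_{b+1}\sigma_{b+2}-\cdots$ has $k-b$
terms, so
\begin{equation}\label{eq-rec}
S(b-1,b,k)=1-\sigma_bS(b,b+1,k)\qquad(1\leq b<k).
\end{equation}

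The homology $H_*(B_j,V)$ is computed by the Salvetti complex~\cite{DS,Sq}. It
has a copy of $V$ in degree $j-1-|T|$ for each $T\subset\{1,\dots,j-1\}$. The
component of the differential from $T$ to $T\cup\{t\}$ is
\begin{equation}\label{eq-sal}
(-1)^{|T\cap[0,t)|}S(t^-,t,t^+),
\end{equation}
where $t^-$ and $t^+$ are the neighbours of $t$ in $T\cup\{0,j\}$.

\emph{Step 2: the Koszul complexes.} For $1\leq k\leq j$, let $K^k$ be the
complex with $V^{B_b}$ in degree $s=k-b$, for $0\leq b\leq k$, and with
differential $\partial_b=e_{b+1}S(b,b+1,k)$. By~\eqref{eq-coass},
$$
\partial_{b+1}\partial_b=e_{b+2}(1-\sigma_{b+1})S(b,b+2,k)=0 .
$$
We claim that
\begin{equation}\label{eq-van}
H_s(K^k)=0\quad\text{unless}\quad 2\leq s\leq k\leq2s-1 .
\end{equation}
For $s=0$ this holds because $\partial_{k-1}=e_k$ is onto. For $s=k=1$ it holds
because $\partial_0$ is the identity. In the remaining cases $1\leq b<k$, and
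either $s=1$ or $2\leq s\leq b$.

Let $v\in V^{B_b}$ be a cycle and $w=S(b,b+1,k)v$. Then $w\in V^{B_b}$,
$e_{b+1}w=0$ and $\|w\|\leq s\|v\|$. Viewing $v$ in $V^{B_{b-1}}$, we get
from~\eqref{eq-rec}
$$
\partial_{b-1}v=v-e_b\sigma_bw=v-(e_b\sigma_be_b-e_{b+1})w .
$$
Suppose that this vanishes. If $2\leq s\leq b$, then $v=0$ by~\eqref{eq-gap}. If
$s=1$, then $w=v$ and $v=e_b\sigma_bv$. Unitarity gives $\sigma_bv=v$, so
$v=e_{b+1}v=0$. Thus $\partial_{b-1}$ maps the cycles injectively to the
boundaries in the same degree, and~\eqref{eq-van} follows by comparing dimensions.

\emph{Step 3: a double complex.} Let $\mathcal D$ have one summand $V^{B_b}$, in
degree $j-b-|T|$, for each pair $(b,T)$ with $0\leq b\leq j$ and
$T\subset\{b,\dots,j-1\}$. Put $k=\min(T\cup\{j\})$. We define two differentials.

The first goes from $(b,T)$ to $(b,T\cup\{t\})$, for $b\leq t<j$ and $t\notin T$.
It is given by~\eqref{eq-sal}, with neighbours taken in $T\cup\{b,j\}$, and with
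$t^-=b$ if $t=b$. Its square is zero by~\eqref{eq-coass}. The second goes from
$(b,T)$ to $(b+1,T)$. It is $(-1)^{|T|}e_{b+1}S(b,b+1,k)$ if $b<k$, and zero if
$b=k$. Its square is zero by Step~2.

The two anticommute. Indeed, for $b<t<k$, \eqref{eq-coass} gives
$$
e_{b+1}S(b,b+1,t)S(b,t,k)=S(b+1,t,k)e_{b+1}S(b,b+1,k).
$$
For $t>k$ the operators involve disjoint sets of strands, and inserting $t=b$ is
annihilated by the second differential.

For fixed $b<j$ the first differential is acyclic, because inserting $t=b$ is
the identity. The part $b=j$ lies in degree $0$. Hence $H_i(\mathcal D)=0$ for
$i\geq1$.

\emph{Step 4: induction.} Filter $\mathcal D$ by $k$, which the differentials do
not increase. Up to signs, the subcomplex $k=0$ is the Salvetti complex of $B_j$
with coefficients in $V$. For $k\geq1$, the graded piece is the Salvetti complex
of $B'=\langle\sigma_{k+1},\dots,\sigma_{j-1}\rangle$ with coefficients in the
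complex $K^k$. The long exact sequence and Step~3 give, for $i\geq1$,
$$
\dim H_i(B_j,V)\leq\sum_{k=1}^j\sum_s\dim H_{i+1-s}(B',H_s(K^k)).
$$
As a representation of $B'$, $H_s(K^k)$ is a subquotient of $V$, hence a direct
summand. Also $B'$ is conjugate to $B_{j-k}$. So by~\eqref{eq-van},
$$
\dim H_i(B_j,V)\leq\sum_{s=2}^{i+1}\ \sum_{k=s}^{\min(2s-1,j)}
\dim H_{i+1-s}(B_{j-k},V).
$$
The lemma is clear for $i=0$, and we use induction on $i$. In the last sum
$k+3(i+1-s)\leq3i$, so each term is at most $4^{i+1-s}\dim V^{B_{j-3i}}$. Since
$\sum_{s\geq2}s4^{1-s}=7/9<1$, the proof is complete.
\end{proof}

\section{Proof of the bilinear form estimates}\label{sec-bil}

Write $F_\ell=\sum_{1\ne\pi\in\Pi_\ell}\beta_\pi\chi_\pi$, so that
$\|F_\ell\|^2=\sum|\beta_\pi|^2$.

\begin{proof}[Proof of Theorem~\ref{th-main}]
Expand the square in~\eqref{eq-delta}, and apply~\eqref{eq-trace} and
Proposition~\ref{pr-betti} to each $\tau=\pi\otimes\overline{\pi'}$. We have
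$\mu(\tau)=1$ if $(\ell,\pi)=(\ell',\pi')$, and $\mu(\tau)=0$ otherwise. So the
left-hand side is at most
$$
q^d\sum_{\ell\leq L}\|F_\ell\|^2+Cq^{d-1/2}
\Bigl(\sum_{\ell\leq L}\sum_\pi|\beta_\pi|\dim\pi\Bigr)^2 .
$$
By Lemma~\ref{lm-basis}, $\sum_{\pi\in\Pi_\ell}(\dim\pi)^2\leq|G^g_\ell|$. Now
apply Cauchy's inequality to the whole double sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hyp}]
For $\pi\in\Pi_\ell$ put $m_i(\pi)=\dim\pi^{B_{n-3i}}$. By Frobenius reciprocity
and Lemmas~\ref{lm-basis} and~\ref{lm-image},
\begin{equation}\label{eq-index}
\sum_{\pi\in\Pi_\ell}m_i(\pi)^2\leq\sum_{\pi\in\Pi_\ell}m_i(\pi)\dim\pi\leq
[Sp(M):Q_{n-3i}]\leq\ell^{(6g-3)i}.
\end{equation}
We claim that for all $\ell,\ell'\leq L$,
\begin{equation}\label{eq-pair}
\Bigl|\sum_uF_\ell(u)\overline{F_{\ell'}(u)}-\mathbf 1_{\ell=\ell'}\,q^n\|F_\ell\|^2\Bigr|
\leq\|F_\ell\|\,\|F_{\ell'}\|\sum_{i\geq1}4^iq^{n-i/2}L^{(6g-3)i}.
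\end{equation}
If $\ell\neq\ell'$, Proposition~\ref{pr-hypbetti} gives
$h_i(\pi\otimes\overline{\pi'})\leq4^im_i(\pi)m_i(\pi')$. We conclude
by~\eqref{eq-trace}, Cauchy's inequality and~\eqref{eq-index}. If $\ell=\ell'$,
expand instead $|F_\ell|^2=\sum_{\pi\in\Pi_\ell}c_\pi\chi_\pi$. Then
$c_1=\|F_\ell\|^2$ and $|c_\pi|\leq\|F_\ell\|^2\dim\pi$. We apply~\eqref{eq-trace}
and Proposition~\ref{pr-hypbetti} to each $\pi$, and use the middle sum
in~\eqref{eq-index}.

The series in~\eqref{eq-pair} has ratio at most $1/2$, so its sum is at most
$8q^{n-1/2}L^{6g-3}$. Finally
$(\sum_{\ell\leq L}\|F_\ell\|)^2\leq L\sum_{\ell\leq L}\|F_\ell\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-sharp}]
Suppose that at $\nu$ points of $U(\Ff_q)$ Frobenius acts on $H^1$ as one and the
same scalar $a$. Take $F_\ell=|G^g_\ell|\mathbf 1_{\{a\}}-1$. It is a class
function of mean zero, and $F_\ell(a)=\|F_\ell\|^2=|G^g_\ell|-1$. Keeping only
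these $\nu$ points in~\eqref{eq-delta} gives
$\Delta(L)\geq\nu\sum_{\ell\leq L}(|G^g_\ell|-1)$.

The Legendre family has $(p-1)/2$ supersingular parameters. They all lie in
$\Ff_{p^2}$, and have Frobenius $(-1)^{(p-1)/2}p$ \cite[\S2]{AT}. This gives the
lower bound in (1). The upper bound is Theorem~\ref{th-main} with $C=2$.

For (2), the curve $y^2=x^n-1$ belongs to both families, and is covered by the
Hermitian curve $Y^{p+1}=X^{p+1}-1$. Its Frobenius over $\Ff_{p^2}$ is therefore
$-p$. The monodromy of the one-parameter family is recalled in
Section~\ref{sec-proofs}.
\end{proof}

\section{Zeta functions of families of curves}\label{sec-zeta}

Let $P_u=\det(1-T\Fr\mid H^1(\overline{C}_u,\Qq_\ell))$. If the $2g$ eigenvalues
of Frobenius are distinct, they form $g$ pairs $\{\alpha,q/\alpha\}$, and the
Galois group of $P_u$ is a subgroup of $W$. For $1\leq r\leq g$, call an ordered
$r$-tuple of eigenvalues \emph{admissible} if its entries lie in $r$ different
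pairs. Call $P_u$ \emph{$r$-generic} if the eigenvalues are distinct and the
Galois group is transitive on admissible $r$-tuples. Then:
\begin{itemize}
\item $P_u$ is $1$-generic if and only if it is irreducible;
\item $P_u$ is $g$-generic if and only if its Galois group is $W$;
\item if $P_u$ is $\min(6,g)$-generic, its Galois group contains $[W,W]$
(Lemma~\ref{lm-group}).
\end{itemize}
Let $N_r(U/\Ff_q)$ be the number of $u\in U(\Ff_q)$ such that $P_u$ is not
$r$-generic. The quantity studied in~\cite{K} is $N_g$. Put
$$
\gamma_r=\frac1{4r(2g-r)+2}.
$$

\begin{theorem}\label{th-gen}
Let $U/\Ff_{q_0}$ be smooth, affine and geometrically connected, of any dimension
$d\geq1$ and in any characteristic. Let $\varphi\colon C\to U$ be a smooth proper
family of curves of genus $g$ such that the geometric monodromy group of
$R^1\varphi_*\Qq_\ell$ is $Sp(2g)$ for all large $\ell$. For $1\leq r\leq g$ and
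all powers $q$ of $q_0$,
$$
N_r(U/\Ff_q)\ll q^{d-\gamma_r}\log q ,
$$
where the implied constant depends only on the family.
\end{theorem}

For the one-parameter families of \cite[Th.~6.2]{K} the estimate is uniform.

\begin{theorem}\label{th-one}
Let $q$ be odd, let $f\in\Ff_q[x]$ be monic and squarefree of degree $2g$, and let
$U$ be the complement in $\mathbf A^1$ of its zeros. For the family
$y^2=f(x)(x-u)$ and $1\leq r\leq g$,
$$
N_r(U/\Ff_q)\ll q^{1-\gamma_r}(\log q)^{64(r+3)},
$$
where the implied constant depends only on $r$.
\end{theorem}

For fixed $r$, this is non-trivial for $g$ up to a constant multiple of
$\log q/\log\log q$. The estimate of~\cite{K} requires $g$ to be at most about the
square root of this.

\begin{theorem}\label{th-ens}
Let $q$ be odd, $g\geq1$ and $n=2g+1$.

\emph{(1)} With an absolute implied constant,
$$
N_g(\Hc_n/\Ff_q)\ll g\,q^{n-1/(12g-4)}\log q .
$$

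\emph{(2)} For each $r\geq1$ there is $c>0$ such that, for $r\leq g\leq q^c$,
$$
N_r(\Hc_n/\Ff_q)\ll q^{n-1/(12r)}\log q ,
$$
where the implied constant depends only on $r$.
\end{theorem}

The table in the introduction corresponds to $r=1$, $r=\min(6,g)$ and $r=g$.

\section{Preliminaries for the results on zeta functions}\label{sec-prelim2}

We quote the following result of Cureton and Thorner \cite[Th.~1.1]{CT}. A larger
half-plane is given by the main theorem of Liu~\cite{Liu}.

\begin{theorem}\label{th-qrh}
For every number field $K$, the function $\zeta_K(s)$ has no zero with
$\operatorname{Re}s>31/32$.
\end{theorem}

Let $K$ have degree $N$ and discriminant $D_K$, and let $a_K(\ell)$ be the number
of its prime ideals of norm $\ell$. Insert Theorem~\ref{th-qrh} in the explicit
formula of Lagarias and Odlyzko~\cite{LO}, truncated at height $L$. The error
term in the prime ideal theorem is then
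$O(L^{31/32}\log L\,(\log|D_K|+N\log L))$; see also \cite[Th.~1.1]{FSW}. Prime
powers and ideals of higher degree contribute $O(NL^{1/2})$. So, summing over all
primes,
\begin{equation}\label{eq-pit}
\sum_{\ell\leq L}a_K(\ell)\log\ell=L+O\bigl(L^{1-1/64}(N+\log|D_K|)\bigr)
\qquad(L\geq2),
\end{equation}
with an absolute implied constant. Any other uniform half-plane would only change
the number $64$ here and in Theorem~\ref{th-one}, and the constant $c$ in
Theorem~\ref{th-ens}.

Consider a family of curves with $G^g_\ell=Sp(2g,\Ff_\ell)$ for $\ell\in\Lambda$,
where $\Lambda$ consists of the primes $\ell>L_0\geq3$ other than $p$. Let
$X_{r,\ell}$ be the set of flags $E_1\subset\dots\subset E_r$ of isotropic
subspaces of $\Ff_\ell^{2g}$ with $\dim E_i=i$. The symplectic group is transitive
on it, and
\begin{equation}\label{eq-size}
|X_{r,\ell}|=\prod_{i=0}^{r-1}\frac{\ell^{2g-2i}-1}{\ell-1}\leq2^r\ell^{r(2g-r)} .
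\end{equation}
By the Bruhat decomposition, the number of its orbits on pairs of flags equals the
number of orbits of $W$ on pairs of admissible $r$-tuples. This is at most
$(2r+1)^r$. Let $\nu_{r,\ell}(u)$ be the number of flags fixed by
$\rho_\ell(\Fr_u)$, and put
$$
\Sigma_r(u)=\sum_{\ell\leq L}(\nu_{r,\ell}(u)-1)\log\ell .
$$

\begin{lemma}\label{lm-detect}
There is a constant $B=B(r,L_0)$ with the following property. If
\begin{equation}\label{eq-L}
L^{1/64}\geq Bg^{r+2}\log q
\end{equation}
and $P_u$ is not $r$-generic, then $\Sigma_1(u)\geq L/2$ or $\Sigma_r(u)\geq L/2$.
\end{lemma}

\begin{proof}
Let $P$ be the monic polynomial whose roots are the distinct eigenvalues of
Frobenius, and let $D$ be its discriminant. The roots have modulus $\sqrt q$, so
$\log|D|\ll g^2\log q$. We claim that, for $s=1$ or $s=r$, there are number fields
$K$ and $K'$, possibly equal and each generated by at most $r$ eigenvalues, with
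\begin{equation}\label{eq-two}
\nu_{s,\ell}(u)\geq a_K(\ell)+a_{K'}(\ell)\qquad(\ell\in\Lambda,\ \ell\nmid D).
\end{equation}

Suppose that $P_u$ is reducible. Frobenius is semisimple on $H^1$, so $P$
annihilates it. Its reduction modulo $\ell\nmid D$ is therefore diagonalizable
over $\overline{\Ff}_\ell$. An eigenvalue in $\Ff_\ell$ of multiplicity $e$ gives
at least $e$ fixed lines. So~\eqref{eq-two} holds with $s=1$, for the fields
defined by two irreducible factors of $P_u$, counted with multiplicity.

Suppose that $P_u$ is irreducible. For $\ell\nmid D$ the eigenvalues modulo $\ell$
are distinct, and the eigenlines for $\alpha$ and $\beta$ are orthogonal unless
$\alpha\beta=q$. The fixed flags thus correspond to the admissible $r$-tuples with
entries in $\Ff_\ell$, that is, to those fixed by a Frobenius element at $\ell$ in
the Galois group. A Galois orbit of tuples contributes $a_K(\ell)$, where $K$ is
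generated by one of its tuples. There are at least two orbits,
so~\eqref{eq-two} holds with $s=r$.

Such a field $K=\Qq(\alpha_1,\dots,\alpha_r)$ has degree $N\leq(2g)^r$. Its
different divides $\prod_iP'(\alpha_i)$, so $|D_K|\leq(2\sqrt q)^{2grN}$. The
primes which divide $D$ or lie outside $\Lambda$ have
$\sum\log\ell\ll_{L_0}g^2\log q$, and $a_K(\ell)\leq N$ for each of them.
Applying~\eqref{eq-pit} to $K$, $K'$ and $\Qq$, we find
$$
\Sigma_s(u)\geq L-O_{r,L_0}\bigl(L^{1-1/64}g^{r+2}\log q\bigr).\qedhere
$$
\end{proof}

\begin{lemma}\label{lm-orbits}
Let $Q\subset Sp(2g,\Ff_\ell)$ be the pointwise stabilizer of a subspace $Z$ of
dimension $t\geq1$. Then $Q$ has $O_r(\ell^{rt-1})$ orbits on $X_{r,\ell}$, and
$O_r(\ell^{2rt})$ orbits on $X_{r,\ell}^2$.
\end{lemma}

\begin{proof}
Consider the injective linear maps $x\colon\Ff_\ell^k\to\Ff_\ell^{2g}$ with a given
Gram matrix. By Witt's theorem, the $Q$-orbit of $x$ is determined by three data:
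the subspace $R=x^{-1}(Z)$, the map $x|_R\colon R\to Z$, and the pairing
$\Ff_\ell^k\times Z\to\Ff_\ell$ induced by $x$. If $\dim R=s$, there are
$O_k(\ell^{s(k-s)})$ choices for $R$, and at most $\ell^{st}$ for $x|_R$. The
pairing is then known on $R\times Z$ and, from the Gram matrix, on
$\Ff_\ell^k\times x(R)$. This leaves at most $\ell^{(k-s)(t-s)}$ choices. In all
there are $O_k(\ell^{kt})$ orbits.

Each of the $O_r(1)$ symplectic orbits on pairs of flags is an equivariant image
of such a set of maps, with $k\leq2r$: choose a basis of $E_r+E'_r$. This proves
the second assertion. For the first, take $k=r$ and the zero Gram matrix. Scaling
$x$ does not change the flag. It permutes the $Q$-orbits freely, except possibly
for the single orbit with $R=0$ and zero pairing. This saves a factor $\ell-1$.
\end{proof}

\begin{lemma}\label{lm-group}
A subgroup $G\subset W$ which is transitive on admissible $\min(6,g)$-tuples
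contains $[W,W]$.
\end{lemma}

\begin{proof}
If $g\leq6$ then $G=W$. Otherwise the image of $G$ in $\Sym_g$ is $6$-transitive.
By the classification of finite simple groups it contains the alternating group
$\mathfrak A_g$. Let $N=G\cap\{\pm1\}^g$.

Suppose that $N$ consists of constant vectors, so $|N|\leq2$. The subgroup $G_3$
of $G$ preserving each of the first three pairs maps onto $\{\pm1\}^3$, by
transitivity. Then $G_3/N$, which is $\mathfrak A_{g-3}$ or $\Sym_{g-3}$, has an
elementary abelian quotient of order $4$. This is impossible.

So $N$ contains a non-constant vector. Multiplying it by its image under a
suitable $3$-cycle gives a vector with exactly two signs $-1$. Hence $N$ contains
the group $N_0$ of vectors with an even number of signs $-1$. Now
$W/N_0\simeq\{\pm1\}\times\Sym_g$, and $\mathfrak A_g$ is perfect, so $G/N_0$
contains $\mathfrak A_g$. Thus $G\supset N_0\rtimes\mathfrak A_g=[W,W]$.
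\end{proof}

\section{Proof of the results on zeta functions}\label{sec-proofs}

Let $s\in\{1,r\}$, and let $\tau_\ell$ be the representation of $G_\ell$ on the
functions of mean zero on $X_{s,\ell}$. Its character at Frobenius is
$\nu_{s,\ell}(u)-1$, so
\begin{equation}\label{eq-moment}
\sum_u\Sigma_s(u)^2=\sum_{\ell,\ell'\leq L}\log\ell\,\log\ell'
\sum_u\Tr(\tau_\ell\otimes\tau_{\ell'})(\Fr_u).
\end{equation}
We have $\mu(\tau_\ell\otimes\tau_{\ell'})=0$ for $\ell\neq\ell'$, by
transitivity, and $|\mu(\tau_\ell\otimes\tau_\ell)|\leq(2r+1)^r$. If~\eqref{eq-L}
holds, Lemma~\ref{lm-detect} gives
\begin{equation}\label{eq-cheb}
N_r(U/\Ff_q)\leq4L^{-2}\sum_u\bigl(\Sigma_1(u)^2+\Sigma_r(u)^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-gen}]
By Cadoret, Hui and Tamagawa \cite[Th.~1.2]{CHT}, for large $\ell$ the geometric
$\ell$-adic monodromy is a hyperspecial maximal compact subgroup of the simply
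connected group $Sp(2g,\Qq_\ell)$. So it equals $Sp(2g,\Zz_\ell)$, and
$G^g_\ell=Sp(2g,\Ff_\ell)$ for all $\ell\neq p$ beyond some $L_0$.

We estimate~\eqref{eq-moment} by~\eqref{eq-trace}, Proposition~\ref{pr-betti}
and~\eqref{eq-size}. Under~\eqref{eq-L}, we obtain from~\eqref{eq-cheb}
\begin{equation}\label{eq-final}
N_r(U/\Ff_q)\ll_rq^dL^{-1}\log L+Cq^{d-1/2}L^{2r(2g-r)} .
\end{equation}
Take $L=q^{\gamma_r}$. Then~\eqref{eq-L} holds for large $q$, and the right-hand
side is $O_r(q^{d-\gamma_r}(C+\log q))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-one}]
Here $G^g_\ell=Sp(2g,\Ff_\ell)$ for all odd $\ell\neq p$, by a theorem of Yu
(see~\cite{Ha}), and the sheaves are tame \cite[Lemma~10.1.12]{KS}. So we can take
$L_0=3$ and $C=2g$. Let $L=q^{\gamma_r}$. If $g>\log q$, then $L\ll1$. If
$g\leq\log q$ and~\eqref{eq-L} fails, then $L\ll_r(\log q)^{64(r+3)}$. In both
cases the theorem follows from $N_r\leq q$. In the remaining case it follows
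from~\eqref{eq-final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ens}]
(1) We use the sieving sets of \cite[\S8]{K}. These are at most four families of
conjugacy-invariant sets $\Omega_j(\ell)\subset Y_\ell$, for $\ell>4g^2$, with the
following two properties. First, $P_u$ has Galois group $W$ as soon as for each
$j$ there is an $\ell$ with $\rho_\ell(\Fr_u)\in\Omega_j(\ell)$. Second,
$$
\sum_{4g^2<\ell\leq L}\frac{|\Omega_j(\ell)|}{|Y_\ell|}\gg\frac L{g\log L}
\qquad\text{for }L\geq c_0g^2\log2g ,
$$
with absolute constants. Omitting $\ell=p$ does not affect this if $c_0$ is large
enough.

Put $\gamma=1/(12g-4)$ and $L=(q^{1/2}/8)^{1/(6g-2)}\asymp q^\gamma$. If
$L\geq c_0g^2\log2g$, Theorem~\ref{th-hyp} gives $\Delta(L)\leq2q^n$, and
by~\eqref{eq-sieve}
$$
N_g(\Hc_n/\Ff_q)\ll gq^nL^{-1}\log L\ll q^{n-\gamma}\log q .
$$
Otherwise $x=q^\gamma\ll g^2\log2g$, and the theorem is trivial because
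$gq^{-\gamma}\log q\gg1$. This last bound is clear if $x\leq e$. If $x>e$, it
follows from $gq^{-\gamma}\log q\geq8g^2x^{-1}\log x$.

(2) Take $L=(q^{1/2}/8)^{1/(6r)}$ and $c=1/(1536\,r(r+2))$. Then~\eqref{eq-L} holds
with $L_0=3$ for $g\leq q^c$, once $q$ is large in terms of $r$. By
Proposition~\ref{pr-hypbetti} and Lemmas~\ref{lm-image} and~\ref{lm-orbits}, for
$i\geq1$ and $\ell,\ell'\leq L$ we have
$$
h_i(\tau_\ell\otimes\tau_{\ell'})\ll_r4^iL^{6ri-2}\quad(\ell\neq\ell'),\qquad
h_i(\tau_\ell\otimes\tau_\ell)\ll_r4^iL^{6ri}.
$$
Our choice of $L$ gives $4^iq^{-i/2}L^{6ri}=2^{-i}$. By~\eqref{eq-trace}, the inner
sum in~\eqref{eq-moment} is therefore $O_r(q^nL^{-2})$ if $\ell\neq\ell'$, and
$O_r(q^n)$ if $\ell=\ell'$. So~\eqref{eq-moment} is $O_r(q^nL\log L)$,
and~\eqref{eq-cheb} gives $N_r(\Hc_n/\Ff_q)\ll_rq^nL^{-1}\log L$.
\end{proof}

\begin{remark}
Using Theorem~\ref{th-main} in place of Theorem~\ref{th-hyp} in the proof of (1),
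we get $N_g(U/\Ff_q)\ll q^{d-1/(4g^2+2g+2)}\log q$ for every family as in
Theorem~\ref{th-gen}. This does not use Theorem~\ref{th-qrh}.
\end{remark}

\end{document}
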